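\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The Wake of a Windy Oasis: Exact Critical Behavior in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear steady state of a population living on a bounded favorable patch in a uniform wind, in any dimension $d$, when the surrounding desert is nearly neutral. This regime contains the point where the extinction and delocalization transitions of Dahmen, Nelson and Shnerb meet. Almost the whole population then lives in a long wake. We prove asymptotically exact formulas for its size, uniformly across the transition. For $d\le3$ and below the critical region, the population is proportional to the wind speed and independent of the oasis. It is largest just before it is blown away, and the extinction transition sharpens into a jump. For $d\ge4$ the transition remains continuous. The length of the wake diverges with exponent $1$ in one dimension, with exponent $2$ in two dimensions, and with an essential singularity in the critical dimension three.
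\end{abstract}

\maketitle

\section{Introduction and Results}

Many microorganisms multiply only in a small favorable region and are carried out of it by a current. Dahmen, Nelson and Shnerb (DNS) \cite{DNS}, building on Ref.~\cite{NS}, modeled such an ``oasis'' in a ``wind'' by the Fisher equation
\begin{equation}\label{fisher}
\partial_t c=D\nabla^2c-v\,\partial_xc+[V(z)-m]\,c-b\,c^2 ,
\qquad z=(x,y)\in\mathbb R\times\mathbb R^{d-1}.
\end{equation}
Here $v\ge0$ is the wind speed and $m$ is the death rate in the ``desert'', which is fertile if $m<0$. We allow any bounded oasis $V\ge0$ supported in a ball $r=|z|\le R$, with $R\ge1$. The square well of DNS has depth $(1+\epsilon)a$ and $m=\epsilon a$. Related experiments have been done with bacteria under moving masks \cite{exp}.

From the linearized problem DNS found an extinction transition for $m>0$ and a delocalization transition for $m<0$. At the latter, the localization length of the ground state diverges with exponent $\nu=1$. Keeping one mode in the nonlinear term, they predicted that the total population vanishes linearly at extinction. They also expected a special universal behavior at $m=0$, where the two transitions coincide, but did not work out its nonlinear form.

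For fixed $m>0$ the extinction threshold is now a theorem, as are the uniqueness and stability of the steady state \cite{BDNZ,BR}; see \cite{Vo} for more general hostile surroundings. Berestycki {\it et al.} \cite{BDNZ} also found, in one dimension, that motion of the patch can raise the population as well as lower it. Further one-dimensional work treats periodic habitats \cite{Vergni}, steady states whose growth rate vanishes at one end \cite{TWW}, invasion speeds in fertile surroundings \cite{GGM}, and demographic noise \cite{GH}. To our knowledge the nonlinear critical behavior near $m=0$ has remained undetermined. We derive it here, with proofs, for the deterministic equation in an infinite medium of any dimension.

Set $D=b=1$ (Appendix~\ref{app:units}). We assume that the top of the spectrum of $\nabla^2+V$ is a positive number $\kappa^2$, which is automatic for $d\le2$ and $V\ne0$. It is then an isolated simple eigenvalue. Its eigenfunction satisfies $0<\psi\le Ce^{-\kappa r}$, and we normalize $\int\psi^2=1$. Define
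\begin{equation}
v_*=2\kappa,\qquad \mu=|m|,\qquad \Gamma=\kappa^2-\mu-\frac{v^2}{4},\qquad
q_\pm=\int V\psi\,e^{\pm\kappa x},\qquad w=\int\psi^3e^{\kappa x}.
\end{equation}
The desert by itself supports the density $c_\infty=\max(-m,0)$. By a {\it steady state} we mean a bounded stationary solution $c\ge c_\infty$ that is not identically zero, so a fertile desert is taken to be populated. For $(v,m)\ne(0,0)$ there is exactly one steady state if $m<0$ or $\Gamma>0$, and none otherwise (Sec.~\ref{sec:unique}). We study
\begin{equation}
N=\int (c-c_\infty)\,dz,\qquad S=\int Vc\,dz .
\end{equation}
Thus $N$ is the total population for $m>0$, and the excess population due to the oasis for $m<0$. The quantity $S$ is the rate at which the oasis produces individuals. We put $N=0$ when there is no steady state.

Unless stated otherwise, $v$ lies in a fixed interval $[v_1,v_2]$ with $0<v_1<v_*<v_2$. The symbol $\simeq$ means that the ratio of the two sides tends to one.

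\medskip\noindent
{\bf Result 1 (equation of state).} {\it As $(v,m)\to(v_*,0)$ along any path on which the steady state exists,}
\begin{equation}\label{eos}
S\simeq S_*\equiv\frac{q_+}{2w}\Big[\Gamma+\sqrt{\Gamma^2+4wq_-c_\infty}\,\Big].
\end{equation}
{\it For $v\le v_*-\delta$ with $\delta>0$, $S$ stays between two positive constants as $m\to0$. For fixed $v>v_*$ and $m\uparrow0$, $S/\mu$ has a finite limit $\Xi(v)$, and $\Xi(v)\simeq q_+q_-/[\kappa(v-v_*)]$ as $v\downarrow v_*$.}

\medskip\noindent
{\bf Result 2 (population).} {\it As $m\to0$ from either side, uniformly in those $v$ for which the steady state exists,}
\begin{equation}\label{main}
N\simeq
\begin{cases}
v\,\ln\Big(1+\dfrac{S}{v\mu}\Big), & d=1,\\[3mm]
\dfrac{v}{\sqrt\mu}\;F\Big(\dfrac{S}{v\sqrt\mu}\Big), & d=2,\\[4mm]
\dfrac{S/\mu}{1+S\ln(1/\mu)/(8\pi v)}, & d=3 .
\end{cases}
\end{equation}
{\it For $v\le v_*+o(1)$ one may replace $S$ by $S_*$ in these formulas. For $d\ge4$, $N=(S/\mu)[1-O(S)]$.}

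\medskip
The function $F$ is universal. It is given by $F(A)=\int_0^\infty\!\int p\,dy\,dt$, where $p_t=p_{yy}-p-p^2$ and $p(0,y)=A\delta(y)$. It is continuous and increasing, satisfies $A-A^2/4\le F(A)\le A$, and has a finite limit $F(\infty)$.

Each line of Eq.~(\ref{main}) saturates when $S$ is of order one. The saturation values involve
\begin{equation}
\Lambda_1=\ln(1/\mu),\qquad \Lambda_2=\frac{F(\infty)}{\sqrt\mu},\qquad
\Lambda_3=\frac{8\pi}{\mu\ln(1/\mu)} .
\end{equation}

\medskip\noindent
{\bf Result 3 (jump at extinction).} {\it Let $d\le3$ and $\delta>0$. As $m\to0$,}
\begin{equation}\label{saw}
N/\Lambda_d\longrightarrow v\qquad\text{\it uniformly for }0\le v\le v_*-\delta .
\end{equation}
{\it For $m>0$ one has $N=0$ when $v\ge v_*$. As $m\downarrow0$, $\sup_{v\ge0}N\simeq v_*\Lambda_d$, and this value is approached only if $v\to v_*$. For $d\ge4$ and fixed $0<v<v_*$, $\mu N$ has a positive limit, which vanishes continuously, as $\kappa q_+(v_*-v)/w$, when $v\uparrow v_*$.}

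\medskip
At $m=0$ the steady state has no exponential tail downstream, so its length must be defined through the flux $J(x)=\int(vc-\partial_xc)\,dy$. Let $\xi$ be the first $x\ge R$ at which $J(x)\le S/2$. Half of the individuals produced by the oasis die before they pass this plane.

\medskip\noindent
{\bf Result 4 (the neutral desert).} {\it Let $m=0$. As $v\uparrow v_*$ one has $S\simeq\kappa q_+(v_*-v)/w$ and}
\begin{equation}\label{xi}
\xi\simeq\frac{v_*^2}{S}\quad(d=1),\qquad
\xi\simeq\frac{\tau v_*^3}{S^2}\quad(d=2),\qquad
\ln\xi\simeq\frac{8\pi v_*}{S}\quad(d=3),
\end{equation}
{\it where $\tau>0$ is a universal number. For $d\ge4$, $\xi=\infty$ when $v$ is close to $v_*$. For fixed $0<v<v_*$, $x\to\infty$ and $|y|=O(\sqrt x)$,}
\begin{equation}\label{far}
c\simeq\frac vx\quad(d=1),\qquad
c\simeq\frac vx\,g\big(y\sqrt{v/x}\,\big)\quad(d=2),\qquad
c\simeq\frac{2v}{x\ln x}\,e^{-v|y|^2/4x}\quad(d=3).
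\end{equation}
{\it Here $g$ is the positive even solution of $g''+\frac12yg'+g-g^2=0$ with $y^2g\to0$ at infinity \cite{BPT}.}

\medskip
The nonlinear length exponent is therefore $1$ only in one dimension. In the geometry of a petri dish it is $2$.

Near $(v_*,0)$ the one-mode formula of DNS reads $N\simeq q_+\Gamma/[w(\Gamma+m)]$ for $m>0$, as one sees by integrating the eigenvalue equation. It agrees with Result 2 for $\Gamma\ll m$. For $\Gamma\gg m$ it stays bounded, whereas the true population diverges. According to Eq.~(\ref{main}), the fall from $v_*\Lambda_d$ to zero takes place at $\Gamma\sim\sqrt m$ in two dimensions and at $\Gamma\sim1/\ln(1/m)$ in three.

The mechanism is that distance downstream acts as time, as in the classical theory of laminar wakes. The wake therefore resembles a solution of the heat equation with quadratic absorption in $d-1$ dimensions. The singular solutions of that equation \cite{BF,BPT,KPV} and its logarithmic corrections \cite{GV} are well known. Reaction-diffusion problems with a prescribed point source have also been studied. Without wind their critical dimension is four, and up to that dimension the far field forgets the source \cite{source}. With wind they have been treated on a line \cite{Zag}. What is needed here is control of the full elliptic problem, uniformly in a source that is set by the population itself and vanishes at the transition.

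Section~\ref{sec:lin} relates the source to the linearized problem and proves Result 1. Section~\ref{sec:wake} sets up the wake problem and solves it for $d=1$ and $d\ge4$. Sections~\ref{sec:two} and \ref{sec:three} treat two and three dimensions, and Sec.~\ref{sec:slow} treats weak winds. The appendices contain formulas for parabolic coordinates, facts about the heat equation with absorption, and the changes of units. Throughout, $C$ denotes a constant that may change from line to line.

\section{Linearized Growth and the Strength of the Oasis}\label{sec:lin}

For either sign of $m$, the excess density $u=c-c_\infty$ obeys
\begin{equation}\label{source}
Pu+u^2=f,\qquad P=-\nabla^2+v\,\partial_x+\mu,
\end{equation}
with $f=Vc$. A weakly fertile desert and a weakly deadly one thus lead to the same wake problem.

\subsection{A Prescribed Source}

We repeatedly use the following comparison principle, for functions in $W^{2,p}_{\rm loc}$ with $p>d$. Let $u_1$ be bounded above and let $u_2\ge0$ in an open set, with $u_1\le u_2$ on its boundary. If $Pu_1+u_1^2\le Pu_2+u_2^2$ wherever $u_1>u_2$, then $u_1\le u_2$.

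To see this, note that $h=u_1-u_2$ satisfies $Ph+h^2\le0$ where it is positive. Suppose $\sup h>0$. For small $\delta$, the function $h-\delta\sqrt{1+r^2}$ has an interior maximum at which $h\ge\frac12\sup h$. The maximum principle gives $(\frac12\sup h)^2\le C\delta$, a contradiction.

Now let $f\ge0$ be any bounded function of compact support. Zero is a subsolution of Eq.~(\ref{source}) and large constants are supersolutions. Hence there is a bounded solution $u[f]\ge0$, which is unique by comparison. Comparison also shows that $u[f]$ increases with $f$, decreases with $\mu$, and satisfies
\begin{equation}\label{concave}
u[\lambda f]\le\lambda\,u[f]\quad(\lambda\ge1),\qquad u[f]\le\Phi\equiv G*f .
\end{equation}
Here $G=e^{vx/2}G_k(r)$ is the Green function of $P$, and $G_k$ is that of $-\nabla^2+k^2$, with $k=\sqrt{v^2/4+\mu}>0$. The function $G_k$ is locally integrable, and
\begin{equation}\label{yukawa}
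G_k(r)\le C\,r^{-(d-1)/2}e^{-kr}\qquad(r\ge1).
\end{equation}

\subsection{Existence and Uniqueness of the Steady State}\label{sec:unique}

As in Refs.~\cite{NS,DNS}, remove the drift by setting $\chi=e^{-vx/2}u$. For a steady state,
\begin{equation}\label{gauge}
(\kappa^2-\nabla^2-V)\chi-\Gamma\chi+u\chi=c_\infty Ve^{-vx/2}.
\end{equation}
The strong maximum principle gives $u>0$. Equations~(\ref{concave}) and (\ref{yukawa}) show that $\chi$ decays exponentially, so $\chi\in H^2$. Projection on $\psi$ yields
\begin{equation}\label{project}
\int\psi\,\chi^2e^{vx/2}=\Gamma\int\psi\chi+c_\infty\int V\psi\,e^{-vx/2}.
\end{equation}
If $m\ge0$, this forces $\Gamma>0$.

Conversely, every constant $u\ge\|V\|_\infty$ is a supersolution of $Pu+u^2=V(u+c_\infty)$. If $m<0$, zero is a subsolution. If $\Gamma>0$, then $\phi=e^{vx/2}\psi$ is bounded and $\Gamma\phi/\|\phi\|_\infty$ is a positive subsolution. In both cases monotone iteration gives a steady state with $u\le\|V\|_\infty$.

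Iteration from a large constant gives a steady state above any two given ones. It is therefore enough to prove uniqueness for an ordered pair $u_1\le u_2$. Cross-multiplying their equations (\ref{gauge}) gives
\[
\int(u_1-u_2)\chi_1\chi_2=c_\infty\int Ve^{-vx/2}(\chi_2-\chi_1).
\]
The left side is nonpositive and the right side is nonnegative, so $u_1=u_2$.

Finally, $c$ solves the linear equation $\nabla^2c-v\partial_xc+(V-m-c)c=0$, whose coefficients are uniformly bounded. By Harnack's inequality \cite{GT}, its maximum and minimum on the ball $r\le R$ are comparable. Hence, uniformly for small $|m|$,
\begin{equation}\label{harnack}
0\le f\le CS,\qquad S\le C,\qquad u\le CS,\qquad \chi\le CSe^{-vr/2}.
\end{equation}

\subsection{The Extinction and Delocalization Transitions}

We can now prove Result 1. For $v\le v_*-\delta$ and small $\mu$, the bound $u\ge\Gamma\phi/\|\phi\|_\infty$ keeps $S$ away from zero.

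Let $(v,m)\to(v_*,0)$. The right side of Eq.~(\ref{project}) tends to zero, so $u\to0$ in $L^2$ on the oasis, and $S\to0$. By Eq.~(\ref{harnack}) the left side is $O(S^2)$ and $\int\psi\chi=O(S)$. It follows that $c_\infty=o(S)$. Equation~(\ref{gauge}) now shows that
\[
(\kappa^2-\nabla^2-V)(\chi/S)\to0\quad\text{in }L^2 .
\]
Since $\kappa^2$ is isolated and simple, the part of $\chi/S$ orthogonal to $\psi$ tends to zero. The relation $S=\int Ve^{vx/2}\chi+c_\infty\int V$ fixes the remaining coefficient, and $\chi/S\to\psi/q_+$. By dominated convergence, Eq.~(\ref{project}) becomes
\[
[1+o(1)]\,w\,(S/q_+)^2=[1+o(1)]\,\Gamma S/q_++[1+o(1)]\,q_-c_\infty .
\]
The factors $1+o(1)$ change the positive root only by a factor $1+o(1)$. For $\Gamma\ge0$ this is clear from the form (\ref{eos}). For $\Gamma<0$ it is clear from the equivalent form $2q_+q_-c_\infty/(|\Gamma|+\sqrt{\Gamma^2+4wq_-c_\infty})$. This proves Eq.~(\ref{eos}).

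For fixed $v>v_*$ and $m<0$, the operator $T=v^2/4-\nabla^2-V$ is bounded below by $v^2/4-\kappa^2>0$, and $(T+\mu+u)\chi=\mu Ve^{-vx/2}$. Thus $\|\chi\|_2$, $S$ and $\|u\|_\infty$ are all $O(\mu)$, and
\begin{equation}
S/\mu\to\Xi(v)=\int V+\int Ve^{vx/2}\,T^{-1}\big(Ve^{-vx/2}\big).
\end{equation}
As $v\downarrow v_*$ the ground state contributes $[q_+q_-+o(1)]/(v^2/4-\kappa^2)$, and the rest stays bounded. This completes the proof of Result 1.

\section{Effects of the Nonlinearity in the Wake}\label{sec:wake}

From here through Sec.~\ref{sec:three} we rescale to $v=1$ (Appendix~\ref{app:units}) and take $0\le\mu\le1$. We study $u=u[f]$ and $N=\int u$ for any {\it admissible} source. This means that $f$ is supported in $r\le R$ and
\[
0\le f\le C_0S,\qquad 0<S=\int f\le C_0 ,
\]
for fixed $R$ and $C_0$. The sources $Vc$ are admissible by Eq.~(\ref{harnack}), and admissibility is preserved under $f\to\lambda f$ with $0<\lambda\le1$. All constants below depend only on $d$, $R$ and $C_0$ unless indicated.

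We shall prove Eq.~(\ref{main}) uniformly over admissible sources. It suffices to prove it along a subsequence of any given sequence of sources and of values $\mu\to0$.

\subsection{Balance of Flux}

We use the parabolic coordinates
\begin{equation}
s=\tfrac12(r+x),\qquad \eta=\tfrac12(r-x).
\end{equation}
In the wake, $s\approx x$ and $\eta\approx|y|^2/4x$. Since $kr-x/2=(k-\frac12)s+(k+\frac12)\eta$ and $k-\frac12\ge\mu/2$, Eq.~(\ref{yukawa}) gives
\begin{equation}\label{plume}
u\le\Phi\le CS\,(1+r)^{-(d-1)/2}e^{-\eta-\mu s/2}.
\end{equation}
Put $M(x)=\int u\,dy$ and $Q(x)=\int u^2dy$. By Eq.~(\ref{trans}) of Appendix~\ref{app:coord},
\begin{equation}\label{MQ}
M\le CSe^{-\mu x/2},\qquad Q\le CS^2(1+x)^{-(d-1)/2}e^{-\mu x}\qquad(x\ge0).
\end{equation}
For $x\le0$, both $M/S$ and $Q/S^2$ are at most $Ce^{-|x|/2}$.

Integrating Eq.~(\ref{source}) over $y$ shows that the flux $J=M-M'$ obeys $J'=\int f\,dy-\mu M-Q$. Because $M$ is bounded, $M(x)=\int_0^\infty e^{-t}J(x+t)\,dt$. In particular $J(-\infty)=0$, and also $J(+\infty)=0$ if $\mu>0$. For $x\ge R$ we obtain
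\begin{equation}\label{flux}
J(x)=S-\int_{-\infty}^x(\mu M+Q),\qquad
0\le J(x)-M(x)\le\sup_{[x,\infty)}(\mu M+Q).
\end{equation}
For $\mu>0$ we also have
\begin{equation}\label{balance}
\mu N=S-\int u^2 .
\end{equation}

\subsection{One Dimension}

Here $M=u$. For $x\ge R$ we have $J'=-(\mu+u)u$ and $u'=u-J\le0$. Equation~(\ref{flux}) then gives $u\le J\le u(1+\mu+J)$, and therefore
\[
\frac1{\mu+J}\le\frac1{\mu+u}\le\frac1{\mu+J}+1 .
\]
The region $x<R$ contains at most $CS$ individuals, and $S(1-C\mu-CS)\le J(R)\le S$. For $\mu>0$, the identity $\int_R^\infty u\,dx=\int_0^{J(R)}dJ/(\mu+u)$ yields
\begin{equation}
\ln[1+J(R)/\mu]\le N\le\ln(1+S/\mu)+CS .
\end{equation}
The last term is negligible as $\mu\to0$, because $S/\ln(1+S/\mu)\le C_0/\ln(1+C_0/\mu)$. If $S\to0$, then $J(R)\simeq S$ and the two bounds agree. If $S$ stays away from zero, apply the lower bound to $\lambda f$ with a small fixed $\lambda$. Both bounds are then $\simeq\ln(1/\mu)$. This proves the first line of Eq.~(\ref{main}).

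For $\mu=0$, the derivative $(1/J)'=u^2/J^2$ lies between $(1+J)^{-2}$ and $1$. Hence $u\simeq J\simeq1/x$ as $x\to\infty$, and $\xi\simeq1/S$ as $S\to0$. This is Result 4 for $d=1$.

\subsection{Four or More Dimensions}

For $d\ge4$, Eq.~(\ref{MQ}) gives $\int u^2\le CS^2$. Hence $\mu N=S[1-O(S)]$. At $\mu=0$ the flux is at least $S-CS^2$, so $\xi=\infty$ for small $S$.

Now fix a wind speed below $v_*$ and let $m\to0$. By elliptic estimates, Result 1 and uniqueness, the steady state converges locally uniformly to the one at $m=0$. By dominated convergence, $\mu N$ tends to the value of $S-\int c^2$ at $m=0$. This limit is positive, since comparison with $u[\lambda f]$ gives $\mu N\ge\lambda S(1-C\lambda S)$ for every $\lambda\le1$. Near $v_*$ the limit is $\simeq S$. Together with Eq.~(\ref{eos}), this proves all the statements about $d\ge4$.

\section{Two Dimensions}\label{sec:two}

\subsection{A Bound Independent of the Source}

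Let $\theta=\mu/2\le\frac12$ and $W=Ks^{-1}e^{-\eta/2-\theta s}$. For $s\ge R$, Eq.~(\ref{separate}) gives
\[
\frac{r(\nabla^2-\partial_x)W}{W}\le4+(\theta+\theta^2)s-\frac\eta4 .
\]
Since $r\ge s$, the function $W$ is a supersolution as soon as $4-X/2\le Ke^{-X}$, where $X=\eta/2+\theta s$. This holds for $K\ge4e^8$. By Eq.~(\ref{plume}), a large $K$ also ensures $u\le W$ on $s=R$. Comparison in the region $s>R$, and Eq.~(\ref{plume}) elsewhere, give
\begin{equation}\label{universal}
u\le C(1+s)^{-1}e^{-(\eta+\mu s)/2},\qquad
M(x)\le C(1+x)^{-1/2}e^{-\mu x/2}\quad(x\ge0).
\end{equation}

\subsection{The Scaling Limit}

For $\gamma\ge0$ and $0<A<\infty$, let $p_{A,\gamma}$ solve
\begin{equation}\label{heat}
p_t=p_{yy}-\gamma p-p^2
\end{equation}
with initial value $A\delta(y)$. Let $p_{\infty,\gamma}$ be the limit as $A\to\infty$ (Appendix~\ref{app:heat}).

Consider a sequence with $L\to\infty$, $\mu L\to\gamma<\infty$ and $S\sqrt L\to A\in(0,\infty]$. We claim that
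\begin{equation}\label{limit}
u_L(t,y)\equiv L\,u(Lt,\sqrt L\,y)\longrightarrow p_{A,\gamma}(t,y)
\quad\text{locally uniformly in }t>0 .
\end{equation}
The rescaled function satisfies
\[
P_Lu_L+\mu L\,u_L+u_L^2=f_L,\qquad P_L=-L^{-1}\partial_t^2+\partial_t-\partial_y^2 .
\]
Here $f_L\ge0$ has integral $S\sqrt L$, and its support shrinks to the origin.

We first show compactness. Suppose that a family $h$ and the family $P_Lh$ are both bounded in $L^2_{\rm loc}$, and let $\zeta$ be a cutoff function. Testing with $\zeta^2h$ bounds $L^{-1/2}h_t$ and $h_y$ in $L^2_{\rm loc}$. Thus $P_L(\zeta h)$ is bounded in $L^2$. The symbol $L^{-1}\omega^2+i\omega+k_y^2$ has modulus at least $\max(|\omega|,k_y^2)$, so $\zeta h$ is bounded in $H^1$.

By Eq.~(\ref{universal}) this argument applies to $h=u_L$ in $t>0$. It then applies to the first derivatives of $u_L$, which satisfy $P_Lh=-(\mu L+2u_L)h$ away from the source. So $u_L$ is bounded in $H^2_{\rm loc}$, and a subsequence converges locally uniformly. Its limit $p$ solves Eq.~(\ref{heat}) and obeys
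\begin{equation}\label{pbound}
0\le p\le Ct^{-1}e^{-y^2/8t-\gamma t/2}.
\end{equation}

If $A<\infty$, the bounds on $M$ and $Q$ give
\begin{equation}\label{early}
\int_{t<t_0}(u_L+u_L^2)\,dt\,dy\le C_A\,(t_0+1/L)^{1/2}\qquad(0<t_0\le1).
\end{equation}
We may therefore pass to the limit in the sense of distributions on the whole plane. Extended by zero to $t<0$, the limit solves $p_t-p_{yy}+\gamma p+p^2=A\delta(t)\delta(y)$, with $p$ and $p^2$ integrable over bounded time intervals. By Appendix~\ref{app:heat}, $p=p_{A,\gamma}$.

If $A=\infty$, comparison with the solutions $u[\lambda f]$, $\lambda<1$, gives $p\ge p_{A',\gamma}$ for every finite $A'$. On the other hand, Appendix~\ref{app:heat} shows that Eq.~(\ref{pbound}) implies $p\le p_{\infty,\gamma}$. This proves Eq.~(\ref{limit}).

\subsection{Population and Length of the Wake}

Take $L=1/\mu$ and suppose that $S/\sqrt\mu\to A\in(0,\infty]$. For each $t>0$, Eqs.~(\ref{universal}) and (\ref{etabound}) allow us to integrate Eq.~(\ref{limit}) over $y$. Moreover $\int u_L\,dy\le Ct^{-1/2}e^{-t/2}$, and the region $x<0$ contributes only $O(1)$ to $N$. Dominated convergence gives
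\[
\sqrt\mu\,N\to\int_0^\infty\!\!\int p_{A,1}\,dy\,dt=F(A).
\]
If instead $S/\sqrt\mu\to0$, then $\int u^2\le CS^2/\sqrt\mu=o(S)$, so $N\simeq S/\mu$ by Eq.~(\ref{balance}). Since $F$ is continuous on $[0,\infty]$ and $F(A)\simeq A$ as $A\to0$, the second line of Eq.~(\ref{main}) follows.

Now let $\mu=0$. For a fixed source, take $L=x$ and $t=1$ in Eq.~(\ref{limit}). Then $A=\infty$, and $p_{\infty,0}(1,y)=g(y)$ gives Eq.~(\ref{far}).

For $S\to0$, take $L=S^{-2}$. By Eqs.~(\ref{flux}), (\ref{limit}) and (\ref{early}),
\[
\frac{J(Lt)}S\to1-\int_0^t\!\!\int p_{1,0}^2=\int p_{1,0}(t,y)\,dy .
\]
The limit decreases continuously and strictly from $1$ to $0$, the latter by Eq.~(\ref{pbound}). Let $\tau$ be the time at which it equals $\frac12$. Then $\xi\simeq\tau/S^2$, as claimed.

\section{Three Dimensions}\label{sec:three}

In three dimensions the absorption is marginal. We first set $\mu=0$ and enclose the solution between explicit barriers. The death rate is restored at the end.

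\subsection{Factoring out the Linear Solution}

Now $G=e^{-\eta}/4\pi r$. Write
\begin{equation}
u=\frac{\Theta H}{r},\qquad \Theta=\frac{4\pi r\Phi}{S},\qquad\text{so that}\quad 0\le H\le \frac S{4\pi}.
\end{equation}
Let ${\bf n}=z/r$, and let ${\bf e}$ be the unit vector along $x$. For $r\ge2R$ and $|z'|\le R$,
\[
\eta(z-z')-\eta(z)=\tfrac12({\bf e}-{\bf n})\cdot z'+O(1/r),\qquad |{\bf e}-{\bf n}|^2=4\eta/r .
\]
Hence $\Theta e^\eta$ lies between two positive constants, and
\begin{equation}\label{Theta}
\Theta=e^{-\eta}\Big[1+O\Big(\sqrt{(1+\eta)/r}\Big)\Big].
\end{equation}
We also have $2\nabla G/G-{\bf e}=-(1+2/r){\bf n}$. The vector ${\bf B}=2\nabla\Phi/\Phi-{\bf e}$ is a weighted average of this expression over the points $z-z'$, so ${\bf B}=-{\bf n}+O(1/r)$.

Since $P\Phi=0$ outside the source, for any trial function $H$ one has
\[
Pu+u^2=-\frac{\Theta}{r^2}\,{\cal E}[H],\qquad
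{\cal E}[H]=r(\nabla^2H+{\bf B}\cdot\nabla H)-\Theta H^2 .
\]
If the trial function depends only on $s$ and $\eta$, Appendix~\ref{app:coord} gives
\begin{equation}\label{resid}
{\cal E}[H]=sH_{ss}+(1-s)H_s+\eta H_{\eta\eta}+(1-\eta)H_\eta-\Theta H^2
+O\big(|H_s|+\sqrt{\eta/r}\,|H_\eta|\big).
\end{equation}

\subsection{Barriers}

The smooth function
\[
Z(\eta)=\int_0^\eta\frac{1-e^{-t}}{2t}\,dt
\]
grows logarithmically and satisfies
\[
0\le Z'\le\tfrac12,\qquad \eta Z''+(1-\eta)Z'=e^{-\eta}-\tfrac12 .
\]
For $0<\delta<\frac18$, $0<\alpha_0\le1$ and $s\ge s_0\ge2R$, define
\begin{equation}\label{barriers}
H_\pm=\alpha_\pm+\alpha_\pm^2\,[Z(\eta)\pm\delta\eta],\qquad
\frac1{\alpha_\pm(s)}=\frac1{\alpha_0}+\Big(\frac12\mp2\delta\Big)\ln\frac s{s_0}.
\end{equation}
Write $\alpha=\alpha_\pm$. Then $s\alpha'=-(\frac12\mp2\delta)\alpha^2$ and $|Z\pm\delta\eta|\le\eta$. For $H=H_\pm$ the main terms of Eq.~(\ref{resid}) are
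\begin{align*}
-sH_s&=\alpha^2\big[\tfrac12\mp2\delta+O(\alpha\eta)\big],\\
\eta H_{\eta\eta}+(1-\eta)H_\eta&=\alpha^2\big[e^{-\eta}-\tfrac12\pm\delta(1-\eta)\big],\\
\Theta H^2&=\alpha^2\big[e^{-\eta}+O(\alpha+s^{-1/2})\big].
\end{align*}
The last line uses Eq.~(\ref{Theta}). The combination $sH_{ss}+H_s=s^{-1}(s\partial_s)^2H$ and the error term in Eq.~(\ref{resid}) are both $O(\alpha^2(1+\eta)s^{-1/2})$. Adding everything,
\begin{equation}
{\cal E}[H_\pm]=\alpha^2(1+\eta)\big[\mp\delta+O(\alpha+s^{-1/2})\big].
\end{equation}
So there is a number $\rho_\delta>0$ with the following property. If $\alpha_0\le\rho_\delta$ and $s_0\ge\rho_\delta^{-2}$, then $\Theta H_+/r$ is a bounded positive supersolution in $s>s_0$, and $\Theta H_-/r$ is a bounded subsolution there.

We need a lower bound on the surface $s=s_0$. By comparison, $u\ge\Phi-G*\Phi^2$. The inequality $\eta(z-z')\ge x'-x$ implies $\eta(z-z')+2\eta(z')\ge|z'|-x$. Therefore
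\[
(G*\Phi^2)(z)\le CS^2e^x\int\frac{e^{-|z'|}}{|z-z'|}\,dz'\le\frac{CS^2e^{s-\eta}}{1+r}.
\]
For $r\ge2R$ this gives
\begin{equation}\label{start}
H\ge\frac S{4\pi}\,(1-CSe^s).
\end{equation}

\subsection{The Wake in a Neutral Desert}

Let $\alpha_S(s)=[4\pi/S+\frac12\ln s]^{-1}$. We claim that, uniformly over admissible sources, as $s\to\infty$,
\begin{equation}\label{Hlaw}
H\simeq\alpha_S(s)\quad\text{for bounded }\eta,\qquad
H\le C(1+\eta)\,\alpha_S(s)\quad\text{for all }\eta .
\end{equation}
Fix $\delta$ and take $s_0=\max(2R,\rho_\delta^{-2})$. Let $S_\delta$ be a sufficiently small constant depending on $\delta$.

Suppose first that $S\le S_\delta$. With $\alpha_0=S/4\pi$ we have $H\le H_+$ on $s=s_0$. With $\alpha_0=(1-\delta)S/4\pi$ we have $H\ge H_-$ there, by Eq.~(\ref{start}) and because $Z-\delta\eta$ is bounded above. By comparison, $H_-\le H\le H_+$ for all $s\ge s_0$. For large $s$, uniformly in $S$, we have $\alpha_\pm=[1+O(\delta)]\alpha_S$ and $\alpha_\pm\to0$.

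Suppose next that $S>S_\delta$, so that $\alpha_S\simeq2/\ln s$. Put $\lambda=S_\delta/S$, which is at least $S_\delta/C_0$. The sources $f$ and $\lambda f$ have the same $\Theta$, so Eq.~(\ref{concave}) gives
\[
H[\lambda f]\le H[f]\le\lambda^{-1}H[\lambda f].
\]
The first inequality yields $H[f]\ge[2-O(\delta)]/\ln s$ for large $s$ and bounded $\eta$.

For the upper bound, let $\alpha_+$ be the amplitude of the upper barrier for $\lambda f$. Choose $s_1\ge s_0$, independently of $f$, so large that $\alpha_1=\alpha_+(s_1)/\lambda\le\rho_\delta$. Since $\lambda\le1$, the second inequality gives $H[f]\le\alpha_1+\alpha_1^2(Z+\delta\eta)$ on $s=s_1$. We can thus restart the upper barrier with $(s_1,\alpha_1)$ in place of $(s_0,\alpha_0)$. Its amplitude is at most $[2+O(\delta)]/\ln s$ for large $s$.

Since $\delta$ was arbitrary, Eq.~(\ref{Hlaw}) follows. For a fixed source it gives the profile in Eq.~(\ref{far}).

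Next integrate $u=\Theta H/r$ over $y=\sqrt x\,y'$. We have $\eta\to|y'|^2/4$ and $\int e^{-|y'|^2/4}dy'=4\pi$. Domination follows from Eqs.~(\ref{Hlaw}) and (\ref{etabound}), since $r\ge s\ge x$. Thus $M(x)\simeq4\pi\alpha_S(x)$. By Eq.~(\ref{flux}), $J-M=O(S^2/x)$, which is negligible because $\alpha_S(x)\ge S/(C\ln x)$. Hence, uniformly over admissible sources,
\begin{equation}\label{running}
J(x)\simeq M(x)\simeq j(x)\equiv\frac{S}{1+S\ln x/8\pi}\qquad(x\to\infty).
\end{equation}
For fixed $\lambda>0$ and $S\to0$, it follows that $J(e^{8\pi\lambda/S})/S\to1/(1+\lambda)$. Therefore $\ln\xi\simeq8\pi/S$, which completes the proof of Result 4.

\subsection{The Total Population}

Let $\mu>0$. Denote by $u_0$, $M_0$ and $J_0$ the quantities belonging to the same source $f$ at $\mu=0$, so that $u\le u_0$. Put $\ell=\ln(1/\mu)$ and $X_\pm=\ell^{\pm2}/\mu$. Equations~(\ref{MQ})--(\ref{balance}) give
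\begin{align*}
\mu N&\ge S-\int_{x<X_+}u_0^2-\int_{x>X_+}u^2\ \ge\ J_0(X_+)-CS^2e^{-\ell^2},\\
\mu N&\le S-\int_{x<X_-}u^2=J(X_-)+\mu\int_{x<X_-}u\ \le\ M_0(X_-)+CS/\ell^2 .
\end{align*}
Now $j(X_\pm)\simeq j(1/\mu)\ge S/(C\ell)$. Both error terms are thus negligible, and Eq.~(\ref{running}) gives $\mu N\simeq j(1/\mu)$. This is the third line of Eq.~(\ref{main}).

\section{Weak Winds and the Jump at Extinction}\label{sec:slow}

We return to general $v$ and take $d\le3$. Each right side of Eq.~(\ref{main}) increases with $S$, and grows by at most a factor $\lambda$ when $S$ is multiplied by $\lambda\ge1$. So $S$ can be replaced by $S_*$ when $v\to v_*$. If $v\le v_*-\delta$, both $S$ and $S_*$ lie between positive constants, and either choice gives $v\Lambda_d$ to leading order. This completes the proof of Result 2.

It also proves Eq.~(\ref{saw}) on $[v_1,v_*-\delta]$, and the bound $N\le[v+o(1)]\Lambda_d$ on $[v_1,v_*]$. Since $v_1>0$ is arbitrary, Result 3 follows once we show that
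\begin{equation}\label{slow}
N\le[Cv+o(1)]\,\Lambda_d\qquad\text{uniformly for }0\le v\le1/R .
\end{equation}

The function $W=r^{-2}+v/r$ satisfies $(\nabla^2-v\partial_x)W\le6W^2$. Comparison outside the oasis therefore gives $u\le CW$. Put $\sigma=\max(v,\sqrt\mu)$, which is at most $1/R$ for small $\mu$. Then $u\le C(1+r)^{-2}$ for $r\le1/\sigma$.

Outside the unit ball, $\tilde u(z)=\sigma^{-2}u(z/\sigma)$ solves Eq.~(\ref{source}) with no source and with parameters $\tilde v=v/\sigma\le1$ and $\tilde\mu=\mu/\sigma^2\le1$. It is uniformly bounded on the unit sphere.

Let $U$ be the solution with these parameters whose source is the indicator function of the unit ball. Since $U\le1$, it lies above the solution of the linear equation with the same source and wind and with death rate $2$. So $U$ is uniformly positive on the unit sphere, and comparison gives $\tilde u\le CU$ outside it.

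We always have $\int U\le C/\tilde\mu$. If $\tilde\mu<1$, then $\tilde v=1$, and Eq.~(\ref{main}) applies to $U$ as $\tilde\mu\to0$. Adding the contributions from $r<1/\sigma$ and $r>1/\sigma$, we find
\begin{equation}
N\le C\times
\begin{cases}
1+\sigma\ln(2\sigma^2/\mu), & d=1,\\
\ln(1/\mu)+\sigma/\sqrt\mu, & d=2,\\
\mu^{-1/2}+\sigma/[\mu\ln(2\sigma^2/\mu)], & d=3 .
\end{cases}
\end{equation}
For $d=1,2$ this gives Eq.~(\ref{slow}) directly. For $d=3$ and $\sigma\le\mu^{1/4}$ the bound is $O(\mu^{-3/4})=o(\Lambda_3)$. For $d=3$ and $\sigma>\mu^{1/4}$ we have $\sigma=v$ and $\ln(2\sigma^2/\mu)\ge\frac12\ln(1/\mu)$. This proves Eq.~(\ref{slow}) and Result 3.

In particular $N=o(\Lambda_d)$ at $v=0$. As the desert becomes neutral, any fixed wind below $v_*$ therefore raises the population by an unbounded factor.

\appendix

\section{Parabolic Coordinates}\label{app:coord}

From $\nabla s=\frac12({\bf n}+{\bf e})$ and $\nabla\eta=\frac12({\bf n}-{\bf e})$ one finds
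\[
|\nabla s|^2=\frac sr,\qquad|\nabla\eta|^2=\frac\eta r,\qquad\nabla s\cdot\nabla\eta=0,\qquad
\nabla^2s=\nabla^2\eta=\frac{d-1}{2r}.
\]
On functions of $s$ and $\eta$ one has $r\partial_x=s\partial_s-\eta\partial_\eta$ and $r\partial_r=s\partial_s+\eta\partial_\eta$, so that
\begin{equation}\label{separate}
r(\nabla^2-\partial_x)=s\partial_s^2+\Big(\frac{d-1}2-s\Big)\partial_s
+\eta\partial_\eta^2+\Big(\frac{d-1}2+\eta\Big)\partial_\eta .
\end{equation}
Both coordinates are smooth away from the origin.

For $x>0$ we have $r\ge s\ge x$ and
\begin{equation}\label{etabound}
\eta=\frac{|y|^2}{2(r+x)}\ge\frac18\min\Big(\frac{|y|^2}x,\,|y|\Big).
\end{equation}
For $x\le0$ we have $\eta\ge\frac12(|x|+|y|)$. Hence, for each fixed $\beta>0$,
\begin{equation}\label{trans}
\int e^{-\beta\eta}dy\le C(1+x)^{(d-1)/2}\quad(x\ge0),\qquad
\int e^{-\beta\eta}dy\le Ce^{-\beta|x|/2}\quad(x\le0).
\end{equation}

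\section{The Heat Equation with Absorption}\label{app:heat}

Let ${\cal K}_t$ be the heat kernel on the line. A nonnegative solution of Eq.~(\ref{heat}) with initial value $A\delta$, for which $p$ and $p^2$ are integrable over bounded time intervals, satisfies
\[
p(t)=Ae^{-\gamma t}{\cal K}_t-\int_0^te^{-\gamma(t-t')}\,{\cal K}_{t-t'}*p(t')^2\,dt' .
\]
Thus $p\le Ae^{-\gamma t}{\cal K}_t$ and $\|p(t)-A{\cal K}_t\|_1\to0$ as $t\to0$. The difference $h$ of two such solutions obeys $\|h(t)\|_1\le CA\int_0^t\|h(t')\|_1\,dt'/\sqrt{t'}$, so it vanishes by Gronwall's lemma.

Existence follows from the limit constructed in Sec.~\ref{sec:two}; for $\gamma=0$ it goes back to Ref.~\cite{BF}. That limit also shows that $p_{A,\gamma}$ increases with $A$, obeys Eq.~(\ref{pbound}), and satisfies $p_{\lambda A,\gamma}\le\lambda p_{A,\gamma}$ for $\lambda\ge1$. Hence $p_{\infty,\gamma}$ is a solution for $t>0$, and $F$ is increasing, bounded and continuous. Integrating Eq.~(\ref{heat}) with $\gamma=1$ gives
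\[
0\le A-F(A)=\int_0^\infty\!\!\int p_{A,1}^2\le A^2\int_0^\infty\frac{e^{-2t}\,dt}{\sqrt{8\pi t}}=\frac{A^2}4 .
\]

We use the following known classification \cite{KPV}. Let $p\ge0$ solve $p_t=p_{yy}-p^2$ for $t>0$. Suppose that it extends continuously, with value zero, to $t=0$, $y\ne0$. Then either $p=0$ or $p=p_{A,0}$ for some $A\in(0,\infty]$. Moreover $p_{\infty,0}=t^{-1}g(y/\sqrt t)$ is the very singular solution of Ref.~\cite{BPT}.

It remains to show that any solution $p$ of Eq.~(\ref{heat}) obeying Eq.~(\ref{pbound}) lies below $p_{\infty,\gamma}$. For $t_0>0$, solve the equation with $\gamma=0$ starting from $p(t_0)$ at time $t_0$. These solutions lie above $p$, and therefore increase as $t_0\downarrow0$. They stay below $Kt^{-1}e^{-y^2/8t}$ for a large $K$, since this function is a supersolution when $K\ge4$. The classification applies to their limit, so $p\le p_{\infty,0}$.

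Next, $e^{-\gamma t}p_{A,0}$ is a subsolution of Eq.~(\ref{heat}), and its difference from $p_{A,\gamma}$ tends to zero in $L^1$ as $t\to0$. It therefore lies below $p_{A,\gamma}$. Letting $A\to\infty$, we obtain $p(t_0)\le e^{\gamma t_0}p_{\infty,\gamma}(t_0)$. Since $e^{\gamma t_0}p_{\infty,\gamma}$ is a supersolution, this inequality persists for $t\ge t_0$. Letting $t_0\downarrow0$ gives $p\le p_{\infty,\gamma}$.

\section{Dimensionless Quantities}\label{app:units}

The variables $z/\sqrt D$, $v/\sqrt D$ and $bc$ remove $D$ and $b$ from Eq.~(\ref{fisher}). The further substitution
\[
\tilde z=vz,\qquad\tilde u=u/v^2,\qquad\tilde\mu=\mu/v^2,\qquad\tilde f=f/v^4
\]
sets $v=1$ in Eq.~(\ref{source}). It gives $\tilde S=v^{d-4}S$, $\tilde N=v^{d-2}N$ and $\tilde\xi=v\xi$. For $v\in[v_1,v_2]$ the rescaled sources are admissible with common constants. These relations turn the formulas of Secs.~\ref{sec:wake}--\ref{sec:three} into Eqs.~(\ref{main}), (\ref{xi}) and (\ref{far}).

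In physical units, $v_*=2\sqrt{D\Gamma_0}$, where $\Gamma_0$ is the largest eigenvalue of $D\nabla^2+V$. For fixed $0<v<v_*$ and $m\to0$,
\[
N\simeq\frac vb\ln\frac{v^2}{D|m|}\quad(d=1),\qquad
N\simeq F(\infty)\,\frac vb\sqrt{\frac D{|m|}}\quad(d=2),\qquad
N\simeq\frac{8\pi Dv}{b\,|m|\ln(v^2/D|m|)}\quad(d=3).
\]
The size, shape and fertility of the oasis enter these laws only through the limiting speed $v_*$.

\begin{thebibliography}{99}

\bibitem{DNS} K.~A. Dahmen, D.~R. Nelson and N.~M. Shnerb, {\it Life and death near a windy oasis}, J. Math. Biol. {\bf 41}, 1 (2000); arXiv:cond-mat/9807394.

\bibitem{NS} D.~R. Nelson and N.~M. Shnerb, Phys. Rev. E {\bf 58}, 1383 (1998).

\bibitem{exp} T.~Neicu, A.~Pradhan, D.~A. Larochelle and A.~Kudrolli, Phys. Rev. E {\bf 62}, 1059 (2000); A.~L. Lin {\it et al.}, Biophys. J. {\bf 87}, 75 (2004).

\bibitem{BDNZ} H.~Berestycki, O.~Diekmann, C.~J. Nagelkerke and P.~A. Zegeling, Bull. Math. Biol. {\bf 71}, 399 (2009).

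\bibitem{BR} H.~Berestycki and L.~Rossi, Discrete Contin. Dyn. Syst. {\bf 21}, 41 (2008).

\bibitem{Vo} H.-H. Vo, {\it Persistence versus extinction under a climate change in mixed environments}, arXiv:1412.0907.

\bibitem{Vergni} D.~Vergni, S.~Iannaccone, S.~Berti and M.~Cencini, {\it Invasions in heterogeneous habitats in the presence of advection}, arXiv:1202.5329.

\bibitem{TWW} Z.~Tang, S.-L. Wu and Y.~Wu, {\it Existence and spatial decay of forced waves for the Fisher-KPP equation with a degenerate shifting environment}, arXiv:2602.04180.

\bibitem{GGM} T.~Giletti, L.~Girardin and H.~Matano, {\it Spreading properties of the Fisher--KPP equation when the intrinsic growth rate is maximal in a moving patch of bounded size}, arXiv:2407.21549.

\bibitem{GH} L.~Geyrhofer and O.~Hallatschek, J. Stat. Mech. P01007 (2013).

\bibitem{BPT} H.~Brezis, L.~A. Peletier and D.~Terman, {\it A very singular solution of the heat equation with absorption}, Arch. Rational Mech. Anal. {\bf 95}, 185 (1986).

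\bibitem{BF} H.~Brezis and A.~Friedman, J. Math. Pures Appl. {\bf 62}, 73 (1983).

\bibitem{KPV} S.~Kamin and L.~A. Peletier, Proc. Amer. Math. Soc. {\bf 95}, 205 (1985); L.~Oswald, Houston J. Math. {\bf 14}, 543 (1988); S.~Kamin, L.~A. Peletier and J.~L. V\'azquez, Duke Math. J. {\bf 58}, 601 (1989).

\bibitem{GV} A.~Gmira and L.~V\'eron, J. Differential Equations {\bf 53}, 258 (1984).

\bibitem{source} Z.~Cheng, S.~Redner and F.~Leyvraz, Phys. Rev. Lett. {\bf 62}, 2321 (1989); P.~L. Krapivsky, {\it Aggregation driven by a localized source}, arXiv:1503.02749.

\bibitem{Zag} R.~R. Zagidullin, A.~P. Smirnov, S.~A. Matveev, N.~V. Brilliantov and P.~L. Krapivsky, {\it Aggregation in non-uniform systems with advection and localized source}, arXiv:2112.13193.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed. (Springer, Berlin, 1983), Chaps.~8 and 9.

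\end{thebibliography}

\end{document}
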